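\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,url,mathptmx}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[Profile Theorem for Colliding Sources]{Profile Theorem for Liouville Equations and Toda Systems with Colliding Quantized Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the pointwise profile of blowup solutions of the Liouville equation at quantized singular sources, with no restriction on how the sources or the bubbles collide. After a harmonic function is subtracted, every sequence of solutions with bounded mass has a subsequence that is described by finitely many polynomials, up to a uniformly convergent remainder. Up to a bounded remainder it is a finite sum of standard bubbles. The same holds for the Toda system of every simple Lie algebra. The coefficient functions are only H\"older continuous, and no boundary condition is imposed. The proof rests on a form of Liouville's representation formula that holds uniformly for variable coefficients. This formula also gives the sup\,+\,inf inequality at a singular source of any positive strength.
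\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with blowup solutions of
\begin{equation}\label{scalar}
\Delta u+|P(z)|^2h(z)e^u=0
\end{equation}
near the origin of $\mathbb R^2=\C$, where $h$ is positive and $P$ is holomorphic. A zero of $P$ of order $N$ is a \emph{quantized} singular source: it puts a Dirac mass of strength $4\pi N$ into the equation for $u+\log|P|^2$. Both $P$ and $h$ will vary along the sequence, so the sources may collide. Such collisions are unavoidable in systems, where the bubbles of one component act as sources for the others, and we treat systems from the start.

Let $A=(a_{ij})$ be the Cartan matrix of a simple Lie algebra of rank $n$, and fix $\gamma_1,\dots,\gamma_n>-1$. Let $u^k=(u_1^k,\dots,u_n^k)$ be continuous on $\bar B_1$ and solve
\begin{equation}\label{toda}
\Delta u_i^k+\sum_{j=1}^na_{ij}\rho_j^k=0\quad\mbox{in }B_1,\qquad
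\rho_j^k=|z|^{2\gamma_j}|P_j^k|^2h_j^ke^{u_j^k},
\end{equation}
in the sense of distributions. Here the $P_j^k$ are arbitrary holomorphic functions in $B_1$. For $n=1$ and $\gamma_1=0$ this is (\ref{scalar}) with $h=2h_1$. Our only assumptions are that, for some $\sigma\in(0,1]$ and $C_0$ independent of $k$,
\begin{equation}\label{assume}
\left\{\begin{array}{l}
|\log h_j^k(x)-\log h_j^k(y)|\le C_0|x-y|^{\sigma},\quad x,y\in B_1,\\[2mm]
\int_{B_1}\rho_j^k\le C_0,\qquad j=1,\dots,n.
\end{array}\right.
\end{equation}
Write $u_i^k=\sum_ja_{ij}v_j^k$, so that $-\Delta v_i^k=\rho_i^k$. Let $\phi_i^k$ be the harmonic function equal to $v_i^k$ on $\partial B_1$. After passing to a subsequence, $\rho_i^k$ converges weakly to a measure $\mu_i$, and we define the local masses by
\begin{equation}\label{mass}
m_i=\frac1{4\pi}\mu_i(\{0\}).
\end{equation}
We ask for a formula that describes $u^k$ in a fixed disk around the origin, including all the bubbles and all the necks between them.

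The answer involves a list of exponents. Fix $i$ and let $d$ be the dimension of the $i$-th fundamental representation (our conventions are given in section two). Its weights, counted with multiplicity, have the form $\omega_i-\sum_jk_j\alpha_j$, where $\omega_i$ is the highest weight and the $\alpha_j$ are the simple roots. Let $\theta_1,\dots,\theta_d\in[0,1)$ be the fractional parts of the corresponding numbers $\sum_jk_j\gamma_j$. All of them vanish if all sources are quantized. For a single equation $d=2$, and the exponents are $0$ and the fractional part of $\gamma_1$.

For a holomorphic vector function $Q$ we write $Q^{\#}=|Q\wedge Q'|/|Q|^2$, so that $\Delta\log|Q|^2=4(Q^{\#})^2$. Our main result is the following.

\begin{thm}\label{main}
Let $u^k$ satisfy (\ref{toda}) and (\ref{assume}), and fix $i$. Along a subsequence there are $\tau>0$, a continuous function $w$ on $\bar B_\tau$ and polynomials $q_1^k,\dots,q_d^k$ such that
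\begin{equation}\label{profile}
v_i^k=\phi_i^k-\log\sum_{a=1}^d|z|^{2\theta_a}|q_a^k(z)|^2+w+o(1)\quad\mbox{uniformly in }B_\tau .
\end{equation}
After the exponents are renumbered, the following hold.
\begin{enumerate}
\item $q_1^k$ is monic, its roots tend to $0$, and $\theta_1+\deg q_1^k=m_i$.
\item For $a\ge2$, $\theta_a+\deg q_a^k<m_i$ and the coefficients of $q_a^k$ tend to $0$.
\item With $Q^k=(z^{\theta_1}q_1^k,\dots,z^{\theta_d}q_d^k)$,
$$\lim_{r\to0}\limsup_{k\to\infty}\int_{B_r}\Big|\sqrt{\rho_i^k}-2(Q^k)^{\#}\Big|^2=0 .$$
\end{enumerate}
\end{thm}

For (\ref{scalar}) the theorem says that the profile of $u^k$ is
$$U^k=-2\log\big(|q_1^k|^2+|q_2^k|^2\big).$$
This is a global solution of a Liouville equation with quantized sources:
$$\Delta U^k+8\big|q_1^k(q_2^k)'-(q_1^k)'q_2^k\big|^2e^{U^k}=0\quad\mbox{in }\mathbb R^2 .$$
Conversely, every pair of coprime polynomials gives such a solution, so the list of profiles cannot be shortened.

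If a bounded error is allowed, the profile can be written in terms of standard bubbles.

\begin{thm}\label{bubbles}
Let $u^k$ satisfy (\ref{toda}) and (\ref{assume}) with $\gamma_1=\dots=\gamma_n=0$. Then the $m_i$ are integers. Along a subsequence there are $\tau>0$, points $z_{il}^k\to0$ and positive numbers $\epsilon_{il}^k\to0$ such that, for every $i$,
\begin{equation}\label{sum}
v_i^k(z)=\phi_i^k(z)-\sum_{l=1}^{m_i}\log\big((\epsilon_{il}^k)^2+|z-z_{il}^k|^2\big)+O(1)\quad\mbox{in }B_\tau .
\end{equation}
Suppose in addition that $P_i^k=\prod_{t=1}^{N_i}(z-p_{it}^k)$ and that the oscillation of $u^k$ on $\partial B_1$ is bounded. Let $c_i^k$ be the sum of $\log h_i^k(0)$ and the average of $u_i^k$ on $\partial B_1$. Then for every $i$ and $l$, with $k$ omitted,
\begin{equation}\label{width}
\begin{split}
c_i+\log\epsilon_{il}^2&+\sum_{t=1}^{N_i}\log\big(\epsilon_{il}^2+|z_{il}-p_{it}|^2\big)\\
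&-\sum_{j=1}^na_{ij}\sum_{s=1}^{m_j}\log\big(\epsilon_{il}^2+\epsilon_{js}^2+|z_{il}-z_{js}|^2\big)=O(1).
\end{split}
\end{equation}
\end{thm}

The closest earlier result is due to Tarantello \cite{tar-collapse}:

\medskip

\emph{Theorem A: Let $n=1$ and $\gamma_1=0$, and let $P_1^k$ be monic polynomials of fixed degree whose roots tend to $0$. Assume (\ref{assume}) with $\sigma=1$ and $C^{-1}\le h_1^k\le C$. Assume also that the oscillation of $u^k$ on $\partial B_1$ is bounded and that $0$ is the only blowup point. Then $m_1$ is an integer. If $m_1=1$, then $u^k$ differs from one standard bubble by $O(1)$.}

\medskip

The description of profiles with several bubbles is left open in \cite{tar-collapse}. Theorems \ref{main} and \ref{bubbles} supply it for every mass.

Estimates of this kind are the starting point for sharp asymptotics, degree counting and uniqueness of bubbling solutions. At a regular point, the concentration and quantization theorems of Brezis--Merle \cite{bm} and Li--Shafrir \cite{ls} were followed by the pointwise estimate of Y.~Y.~Li \cite{li}. For one singular source, quantization was proved in \cite{bt-cmp,tar-jfa}, and the pointwise estimate at a non-quantized source in \cite{bclt}. At one quantized source the blowup can be non-simple, with several peaks tending to the source. This case was analyzed by Kuo--Lin \cite{kuo-lin} and Bartolucci--Tarantello \cite{bt-jde}. Wei and Zhang \cite{wz-adv,wz-lap} studied its approximation by global solutions and the conditions it imposes on the coefficient; see \cite{dwz} for recent work. The present article was prompted by \cite{wz-lap}, where non-simple blowup is studied as a model for the general problem of colliding bubbles. For two colliding sources, Lin--Tarantello \cite{lin-tar} found blowup without concentration, and Lee--Lin--Tarantello--Yang \cite{llty} proved sharp estimates.

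For Toda systems, pointwise estimates were proved for fully bubbling solutions of the $SU(n+1)$ system \cite{jlw,lwz}. Recently Lee, Li, Wei, Yang and Zhang \cite{llwyz1,llwyz2} analyzed the partial blowups that enter the degree formula for $SU(3)$. Local masses were studied under a bound on the boundary oscillation in \cite{lwyz,lyz,llwyz2}, and for constant coefficients in \cite{nie}.

Theorem \ref{main} goes beyond these results in three respects. First, one formula covers every kind of blowup: simple or non-simple, with or without concentration, full or partial, in any rank. Second, nothing is assumed on $\partial B_1$, or about the number and position of the quantized sources. In particular, the relation $m_i\in\theta_1+\mathbb Z$ extends the theorem of Li and Shafrir to all Toda systems with H\"older coefficients. Third, the coefficients need not be Lipschitz. Some control of their modulus of continuity is necessary, see Remark \ref{sharp}.

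The theorem has two limitations. It does not decide which polynomials occur for prescribed $P_j^k$ and $h_j^k$. It also allows only one non-quantized source to take part in a collision.

Our first application is to mean field equations. Let $(\Sigma,g)$ be a closed Riemann surface of area one, with distance $d_g$ and mean zero Green's function $G_\Sigma$. Consider
\begin{equation}\label{mean}
\Delta_gu_i+\sum_{j=1}^na_{ij}\lambda_j\Big(\frac{h_je^{u_j}}{\int_\Sigma h_je^{u_j}}-1\Big)=4\pi\sum_{t=1}^{N_i}(\delta_{p_{it}}-1),\qquad\int_\Sigma u_i=0,
\end{equation}
where the points $p_{it}$ may be repeated. A priori bounds can fail at critical values of the $\lambda_j$, and at other values when the sources collide. The following estimate has no exceptions.

\begin{thm}\label{global}
Let $\log h_j\in C^{0,\sigma}(\Sigma)$ and $L>0$. There is a constant $C$, depending only on $\Sigma$, $g$, $A$, $L$ and the $h_j$, with the following property. For every solution of (\ref{mean}) with $0<\lambda_j\le L$ and $N_i\le L$, there are integers $0\le m_j\le L/4\pi$, points $x_{jl}\in\Sigma$ and numbers $\epsilon_{jl}\in(0,1]$ such that
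$$\Big|u_i(x)+4\pi\sum_{t=1}^{N_i}G_\Sigma(x,p_{it})+\sum_{j=1}^na_{ij}\sum_{l=1}^{m_j}\log\big(\epsilon_{jl}^2+d_g(x,x_{jl})^2\big)\Big|\le C$$
for all $i$ and all $x\in\Sigma$.
\end{thm}

The second application is a Harnack type inequality. It needs no bound on the mass.

\begin{thm}\label{supinf}
Let $\gamma>0$, $C_0^{-1}\le h\le C_0$ and $|\nabla h|\le C_0$. Every solution $u\in C(\bar B_1)$ of $\Delta u+|z|^{2\gamma}he^u=0$ in $B_1$ satisfies
$$\sup_{B_{1/2}}u+\inf_{B_1}u\le C(\gamma,C_0).$$
\end{thm}

This inequality is due to Brezis--Li--Shafrir \cite{bls} for $\gamma=0$ and to Bartolucci \cite{bart} for $-1<\gamma<0$. For $\gamma>0$ Tarantello \cite{tar-harnack} proved it with $u(0)$ in place of the supremum. That form does not control the peaks of a non-simple blowup, and as far as we know the full inequality was open.

The proofs do not examine the bubbles one at a time. It is classical that the Toda system with constant coefficients expresses the flatness of a unitary connection, and that its solutions are therefore norms of holomorphic vectors \cite{leznov,jost-wang}. For $n=1$ this is Liouville's formula. The holonomy of this connection was used to study local masses in \cite{jlw}. Our observation is that for variable coefficients the connection can be chosen so that its curvature stays bounded in some $L^{p_0}$ with $p_0>1$, however the solution blows up. In the spirit of Uhlenbeck's compactness theorem \cite{uhl}, such connections do not bubble. We obtain uniformly controlled holomorphic frames from a theorem of Donaldson \cite{don} and the maximum principle. All of the blowup is then carried by one holomorphic vector, and the Weierstrass division theorem reduces that vector to polynomials.

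The article is arranged as follows. Section two quotes two known results and constructs the connection. Section three proves the representation formula. Theorem \ref{main} is proved in section four, Theorems \ref{bubbles} and \ref{global} in section five, and Theorem \ref{supinf} in section six. A lemma on polynomials is left to the appendix.

\medskip

{\bf Notation:} $B(z,r)$ is the open disk with center $z$ and radius $r$, and $B_r=B(0,r)$. We write $f\asymp g$ if $C^{-1}g\le f\le Cg$. For matrices, $|\cdot|$ is the Hilbert--Schmidt norm and $\|\cdot\|$ is the operator norm. Hermitian products are linear in the first variable, $\ii=\sqrt{-1}$, and the zero polynomial has degree $-\infty$.

\section{Preliminary discussions}

We use the following two results. The first is the one dimensional case of \cite[Theorem 1]{don}. The second is the mean value inequality of Heinz, see \cite[Section 4.3]{ms}.

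\medskip

\emph{Theorem B: Let $U\subset\C$ be a bounded domain with smooth boundary, and let $E$ be a holomorphic vector bundle over a neighborhood of $\bar U$. Every smooth Hermitian metric on $E|_{\partial U}$ is the boundary value of a Hermitian metric on $E|_{\bar U}$ whose Chern connection is flat.}

\medskip

\emph{Theorem C: If $f\ge0$ is a $C^2$ function on $B(z,t)$ with $\Delta f\ge-af^2$ and $\int_{B(z,t)}f<\pi/(8a)$, then $f(z)\le\frac8{\pi t^2}\int_{B(z,t)}f$.}

\medskip

In this section and the next we fix one solution and omit $k$. Constants depend only on $A$, the $\gamma_j$, $\sigma$ and $C_0$. By elliptic regularity $v_j\in W^{1,2}_{loc}(B_1)\cap C^2(B_1\setminus\{0\})$. We put
$$\Omega=B_{7/8}\setminus\{0\}.$$
The first step is to smooth the coefficients at the length scale of the solution.

\begin{lem}\label{smooth}
There are $p_0=p_0(\sigma)>1$ and positive, locally Lipschitz functions $\tilde h_j$ on $\Omega$ such that $|\log(\tilde h_j/h_j)|\le C|z|^\sigma$ and
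\begin{equation}\label{smooth-est}
\Big\|\,|\log(\tilde h_j/h_j)|\,\rho_j+|\nabla\log\tilde h_j|\sqrt{\rho_j}\,\Big\|_{L^{p_0}(\Omega)}\le C .
\end{equation}
\end{lem}

\noindent{\bf Proof of Lemma \ref{smooth}:}
Let $f_j=h_j(0)\rho_j/h_j$ and $f=\sum_jf_j$. Then $f_j\asymp\rho_j$. Away from the origin,
$$\Delta f_j\ge f_j\Delta u_j\ge-2f_j\rho_j,$$
so $\Delta f\ge-af^2$ for a constant $a$. Fix $0<\varepsilon_0<\pi/(8a)$, and for $z\in\Omega$ set
$$r(z)=\sup\Big\{t\le\min(|z|,1/8):\ \int_{B(z,t)}f\le\varepsilon_0\Big\}.$$
This function is positive. It is $1$-Lipschitz because $B(z',t-|z-z'|)\subset B(z,t)$. Theorem C gives $\rho_j\le Cr^{-2}$.

If $r(z)<t<1/8$, then $|z|<t$ or $\int_{B(z,t)}f>\varepsilon_0$. By Fubini's theorem and Chebyshev's inequality,
$$|\{r<t\}|\le\pi t^2\Big(1+\varepsilon_0^{-1}\int_{B_1}f\Big)\le Ct^2 .$$
Hence $\|1/r\|_{L^p(\Omega)}\le C(p)$ for every $p<2$.

Let $\chi$ be a standard mollifier supported in $B_1$, and put
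$$\ell_j(z,t)=\int\log h_j(z+t\zeta)\chi(\zeta)\,d\zeta .$$
By (\ref{assume}), $|\ell_j-\log h_j|\le Ct^\sigma$ and $|\nabla_{z,t}\ell_j|\le Ct^{\sigma-1}$. Define $\log\tilde h_j(z)=\ell_j(z,r(z))$. The first assertion follows from $r(z)\le|z|$. The function in (\ref{smooth-est}) is at most $Cr^{\sigma-2}$, so any $p_0\in(1,2/(2-\sigma))$ will do. $\Box$

\medskip

Let $X_j,Y_j,H_j$ be Chevalley generators of the simple Lie algebra with the relations
$$[X_j,Y_l]=\delta_{jl}H_j,\qquad[H_l,X_j]=a_{jl}X_j,\qquad[H_l,Y_j]=-a_{jl}Y_j .$$
Fix $i$ and let $V\cong\C^d$ be the $i$-th fundamental representation. It has a Hermitian product for which $X_j^*=Y_j$ and $H_j^*=H_j$. A unit highest weight vector $\xi$ satisfies
\begin{equation}\label{highest}
X_j\xi=0,\qquad H_j\xi=\delta_{ij}\xi,\qquad|Y_j\xi|=\delta_{ij},\qquad Y_j\xi\perp\xi .
\end{equation}
Let $\Lambda$ be the Hermitian operator that acts on the weight space of $\omega_i-\sum_jk_j\alpha_j$ as multiplication by $\sum_jk_j\gamma_j$. Then $\Lambda\xi=0$ and $[\Lambda,X_j]=-\gamma_jX_j$, and the eigenvalues of $\Lambda$ are $\theta_1,\dots,\theta_d$ modulo integers. For a single equation,
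$$X=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad H=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad\Lambda=\begin{pmatrix}0&0\\0&\gamma_1\end{pmatrix},\quad\xi=\begin{pmatrix}1\\0\end{pmatrix}.$$

On $\Omega$ we define
$$\mathbf v=\sum_jv_jH_j-2\log|z|\,\Lambda,\qquad U_j=u_j+2\gamma_j\log|z|,\qquad b_j=\frac12P_j\tilde h_j^{1/2}e^{U_j/2},$$
and
\begin{equation}\label{connection}
\mathcal A=-\frac12\mathbf v_z+\sum_jb_jY_j,\qquad D_z=\partial_z+\mathcal A,\qquad D_{\bar z}=\partial_{\bar z}-\mathcal A^* .
\end{equation}
This is a unitary connection on $\Omega\times V$ with locally Lipschitz coefficients. Note that $4|b_j|^2=\rho_j\tilde h_j/h_j$.

\begin{lem}\label{curvature}
The curvature $F=[D_z,D_{\bar z}]$ satisfies $\|F\|_{L^{p_0}(\Omega)}\le C$. The section $\mathbf s=e^{-v_i/2}\xi$ satisfies
\begin{equation}\label{section}
D_{\bar z}\mathbf s=0,\qquad|\mathbf s|^2=e^{-v_i},\qquad\frac{|\mathbf s\wedge D_z\mathbf s|}{|\mathbf s|^2}=|b_i| .
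\end{equation}
\end{lem}

\noindent{\bf Proof of Lemma \ref{curvature}:}
We have $[\mathbf v,X_j]=U_jX_j$, $[\mathbf v,Y_j]=-U_jY_j$ and $\mathbf v_{z\bar z}=-\frac14\sum_j\rho_jH_j$. Therefore
\begin{align*}
F&=-(\mathcal A^*)_z-\mathcal A_{\bar z}-[\mathcal A,\mathcal A^*]\\
&=\sum_j\Big(|b_j|^2-\frac14\rho_j\Big)H_j-\sum_j\big(\eta_jY_j+\bar\eta_jX_j\big),
\end{align*}
where
$$\eta_j=\partial_{\bar z}b_j-\frac12b_j\partial_{\bar z}U_j=\frac12b_j\,\partial_{\bar z}\log\tilde h_j .$$
The last equality holds because $P_j$ is holomorphic. The bound on $F$ now follows from (\ref{smooth-est}).

By (\ref{highest}), $\mathbf v\xi=v_i\xi$. Hence $D_{\bar z}\mathbf s=0$ and
$$D_z\mathbf s=-(v_i)_z\mathbf s+b_ie^{-v_i/2}Y_i\xi,$$
which gives (\ref{section}). $\Box$

\section{Approximating solutions by holomorphic maps}

In this section we prove Liouville's formula for variable coefficients. Multivalued functions are regarded as functions on the universal cover of the punctured disk. By a half disk we mean one half of $B_{1/2}$, lifted to this cover.

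\begin{thm}\label{formula}
There are $\beta>0$, $p>2$ and $C$, depending only on $A$, the $\gamma_j$, $\sigma$ and $C_0$, with the following property. For every solution of (\ref{toda}) that satisfies (\ref{assume}), and every $i$, there are holomorphic functions $g_1,\dots,g_d$ in $B_{1/2}$ such that
\begin{equation}\label{exact}
e^{-v_i}=\langle K\Phi,\Phi\rangle,\qquad\Phi=(z^{\theta_1}g_1,\dots,z^{\theta_d}g_d).
\end{equation}
Here $K$ is a Hermitian matrix function with $C^{-1}I\le K\le CI$, its $C^\beta$ norm on each half disk is at most $C$, and $K(0)=I$. In particular
\begin{equation}\label{liouville}
\big|v_i+\log|\Phi|^2\big|\le C|z|^\beta\quad\mbox{in }B_{1/2}.
\end{equation}
Moreover, for some function $f$ with $\|f\|_{L^p(B_{1/2})}\le C$,
\begin{equation}\label{density}
|\sqrt{\rho_i}-2\Phi^{\#}|\le C|z|^\beta\sqrt{\rho_i}+f .
\end{equation}
\end{thm}

The proof is divided into three lemmas. The first produces a holomorphic frame.

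\begin{lem}\label{frame}
On the universal cover of $\Omega$ there is an invertible matrix function $\Psi$, locally in $W^{2,p}$ for every $p<\infty$, such that
$$D_{\bar z}\Psi=0,\qquad\|\Psi\|+\|\Psi^{-1}\|\le C,\qquad\Psi(e^{2\pi\ii}z)=\Psi(z)M,$$
where $M$ is a constant unitary matrix.
\end{lem}

\noindent{\bf Proof of Lemma \ref{frame}:}
If a section $\psi$ satisfies $D_{\bar z}\psi=0$ for a unitary connection with curvature $F$, then
\begin{equation}\label{bochner}
\partial_z|\psi|^2=\langle D_z\psi,\psi\rangle,\qquad\frac14\Delta|\psi|^2=|D_z\psi|^2-\langle F\psi,\psi\rangle .
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{subharm}
\Delta\log|\psi|^2\ge-4\|F\|\quad\mbox{where }\psi\ne0 .
\end{equation}

Exhaust $\Omega$ by concentric annuli $\Omega_l\subset\subset\Omega$. By mollifying $\mathcal A$ we obtain a smooth matrix $\mathcal A_l$ near $\bar\Omega_l$ with $|\mathcal A_l-\mathcal A|\le1/l$, such that the unitary connection $D^l$ defined as in (\ref{connection}) has curvature $\|F_l\|_{L^{p_0}(\Omega_l)}\le C$.

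The operator $D^l_{\bar z}$ makes the trivial bundle holomorphic. By Theorem B this bundle has a flat Hermitian metric that equals the standard one on $\partial\Omega_l$. Let $\Psi_l$ be a parallel orthonormal frame of the flat metric on the universal cover. Then $D^l_{\bar z}\Psi_l=0$, the monodromy $M_l$ of $\Psi_l$ is unitary, and $\Psi_l$ is a unitary matrix over $\partial\Omega_l$.

Let $\Theta_l$ solve
$$-\Delta\Theta_l=4\|F_l\|1_{\Omega_l}\quad\mbox{in }B_1,\qquad\Theta_l=0\quad\mbox{on }\partial B_1 .$$
Since $p_0>1$, we have $0\le\Theta_l\le C$. By (\ref{subharm}), $\log|\Psi_lc|^2-\Theta_l$ is subharmonic for every constant unit vector $c$. The supremum over $c$ is $\log\|\Psi_l\|^2-\Theta_l$. This function is continuous and subharmonic, it is single valued because $M_l$ is unitary, and it is nonpositive on $\partial\Omega_l$. By the maximum principle $\|\Psi_l\|^2\le e^{\Theta_l}\le C$.

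The transpose of $\Psi_l^{-1}$ is a holomorphic frame for the dual connection, whose curvature is $-F_l^T$. The same argument gives $\|\Psi_l^{-1}\|\le C$.

Since $\partial_{\bar z}\Psi_l=\mathcal A_l^*\Psi_l$ is locally bounded, a subsequence of $\Psi_l$ converges locally uniformly, and we may assume that $M_l$ converges. The limit solves $\partial_{\bar z}\Psi=\mathcal A^*\Psi$. It has the stated regularity because $\mathcal A$ is locally Lipschitz. $\Box$

\medskip

In the frame $\Psi$ the connection is described by $\Gamma=\Psi^{-1}D_z\Psi$. For every vector function $c$,
\begin{equation}\label{in-frame}
D_z(\Psi c)=\Psi(c_z+\Gamma c),\qquad D_{\bar z}(\Psi c)=\Psi c_{\bar z}.
\end{equation}
It follows that
\begin{equation}\label{gamma-eq}
\Gamma_{\bar z}=-\Psi^{-1}F\Psi,\qquad\Gamma(e^{2\pi\ii}z)=M^{-1}\Gamma(z)M .
\end{equation}
In particular $|\Gamma|$ is single valued.

\begin{lem}\label{monodromy}
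We have $\|\Gamma\|_{L^2(B_{3/4})}\le C$. The eigenvalues of $M$ are $e^{-2\pi\ii\theta_a}$, $a=1,\dots,d$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{monodromy}:}
Sum (\ref{bochner}) over the columns of $\Psi$. The function $|\Psi|^2$ is single valued and bounded. Multiplying by $\chi^2$, where $\chi\in C_c^\infty(\Omega)$, and integrating by parts, we obtain
$$\int\chi^2|D_z\Psi|^2\le C\int|\nabla\chi|^2+C\int\chi^2\|F\| .$$
A point has zero capacity, so a logarithmic cutoff at the origin gives the first assertion.

The function $\omega=|\Gamma|+\sum_j(|\nabla v_j|+|b_j|)$ belongs to $L^2(B_{3/4})$. Hence $\int_{\partial B_r}\omega\,ds\to0$ along some sequence $r\to0$. On the circle $z=re^{\ii t}$ the covariant derivative is
$$\partial_t+\ii(z\mathcal A+\bar z\mathcal A^*)=\partial_t+\ii\Lambda+O(r\omega).$$
So the holonomy of $\partial B_r$ tends to $e^{-2\pi\ii\Lambda}$ along this sequence. In the frame $\Psi$ the same derivative is $\partial_t+\ii z\Gamma$, so the holonomy is conjugate to $M(I+o(1))$. Thus $M$ and $e^{-2\pi\ii\Lambda}$ have the same characteristic polynomial. $\Box$

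\medskip

After multiplying $\Psi$ on the right by a constant unitary matrix, we may assume that $M=\diag(e^{-2\pi\ii\theta_a})$.

\begin{lem}\label{higher}
There is $p>2$ such that $\|\Gamma\|_{L^p(B_{1/2})}\le C$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{higher}:}
Fix an entry $\Gamma_{ab}$, and let $\kappa\in[0,1)$ be the fractional part of $\theta_b-\theta_a$. By (\ref{gamma-eq}), $z^\kappa\Gamma_{ab}$ is single valued, and in the punctured disk
$$\partial_{\bar z}(z^\kappa\Gamma_{ab})=\varphi,\qquad|\varphi|\le C|z|^\kappa\|F\| .$$
The equation holds across the origin because $z^\kappa\Gamma_{ab}\in L^2$. The difference between $z^\kappa\Gamma_{ab}$ and the Cauchy transform of $\varphi1_{B_{3/4}}$ is therefore holomorphic in $B_{3/4}$. Its $L^1$ norm is at most $C$, so it is bounded by $C$ in $B_{1/2}$.

Put $F_0=\|F\|1_{B_{3/4}}$. Using $|\zeta|^\kappa\le|z|^\kappa+|z-\zeta|^\kappa$ in the Cauchy transform, we get
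$$|\Gamma_{ab}|\le C|z|^{-\kappa}+C\big(|\cdot|^{-1}*F_0\big)+C|z|^{-\kappa}\big(|\cdot|^{\kappa-1}*F_0\big)\quad\mbox{in }B_{1/2}.$$
Since $\|F_0\|_{L^{p_0}}\le C$ and $p_0>1$, Young's inequality bounds the first convolution in a Lebesgue space with exponent greater than $2$. It bounds the second in one with exponent greater than $2/(1-\kappa)$. Finally $|z|^{-\kappa}$ lies in every Lebesgue space with exponent less than $2/\kappa$. The lemma follows from H\"older's inequality. $\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{formula}:}
Let $K=\Psi^*\Psi$. Then $K$ is Hermitian and $K_z=K\Gamma$, so $|\nabla K|\le C|\Gamma|$. By Lemma \ref{higher} and Morrey's inequality, $K$ is bounded in $C^\beta$ on every half disk, where $\beta=\min(\sigma,1-2/p)$.

Overlapping half disks give the same limit $K_0$ at the origin. Since $K(e^{2\pi\ii}z)=M^*K(z)M$, the matrix $K_0$ commutes with $M$. We replace $\Psi$ by $\Psi K_0^{-1/2}$. This preserves $M$ and all the bounds above, and now $K(0)=I$. The singular values of $\Psi$ are therefore $e^{O(|z|^\beta)}$.

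Put $\Phi=\Psi^{-1}\mathbf s$. By (\ref{section}) and (\ref{in-frame}), $\Phi$ is holomorphic and $e^{-v_i}=\langle K\Phi,\Phi\rangle$. The component $\Phi_a$ is multiplied by $e^{2\pi\ii\theta_a}$ after one turn, so $g_a=z^{-\theta_a}\Phi_a$ is single valued. Since $v_i$ is continuous, $g_a=O(|z|^{-\theta_a})$. As $\theta_a<1$, the singularity of $g_a$ is removable. This proves (\ref{exact}) and (\ref{liouville}).

Finally $D_z\mathbf s=\Psi(\Phi'+\Gamma\Phi)$, so the last identity in (\ref{section}) gives
$$|b_i|=e^{O(|z|^\beta)}\Phi^{\#}+O(|\Gamma|).$$
By Lemma \ref{smooth}, $2|b_i|=e^{O(|z|^\sigma)}\sqrt{\rho_i}$. Hence (\ref{density}) holds with $f=C|\Gamma|$. $\Box$

\section{Proof of Theorem \ref{main}}

Apply Theorem \ref{formula} to each $u^k$. Multiply the resulting vector by a holomorphic function whose squared modulus is $e^{\phi_i^k}$, and call the product $\Phi^k=(z^{\theta_a}g_a^k)_a$. This does not affect (\ref{density}). By (\ref{exact}),
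\begin{equation}\label{Ek}
E^k:=v_i^k-\phi_i^k+\log|\Phi^k|^2=-\log\frac{\langle K^k\Phi^k,\Phi^k\rangle}{|\Phi^k|^2}=O(|z|^\beta).
\end{equation}

\noindent{\bf Step one: the limit of $\Phi^k$.}
Let $G$ be the Green's function of $B_1$. The function
$$v_i^k-\phi_i^k=\int_{B_1}G(\cdot,\zeta)\rho_i^k(\zeta)\,d\zeta$$
is nonnegative and bounded in $L^1(B_1)$. By (\ref{Ek}), $|\Phi^k|\le C$ in $B_{1/2}$ and $\int_{B_{1/4}}\log|\Phi^k|\ge-C$. By the maximum principle the $g_a^k$ are uniformly bounded. Along a subsequence they converge locally uniformly to holomorphic functions $g_a$, not all zero. Put
$$\Phi=(z^{\theta_a}g_a)_a,\qquad m=\min_a(\theta_a+\ord_0g_a).$$
Then $|\Phi|\asymp|z|^m$ near the origin. Passing to the limit in (\ref{Ek}) gives
$$\int_{B_1}G(z,\zeta)\,d\mu_i(\zeta)=-2m\log|z|+O(1)$$
almost everywhere near $0$. The average of the left side over $\partial B_r$ is $(2m_i+o(1))\log(1/r)$ as $r\to0$. Hence $m=m_i$.

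All indices at which the minimum $m$ is attained have the same exponent, namely the fractional part of $m$. Call it $\theta_1$. We apply a constant unitary transformation to the coordinates with this exponent, and conjugate $K^k$ accordingly, to arrange that
\begin{equation}\label{orders}
\theta_1+\ord_0g_1=m,\qquad\theta_a+\ord_0g_a>m\quad\mbox{for }a\ge2 .
\end{equation}
Let $N=\ord_0g_1$. Choose $\tau<1/4$ so that $g_1\neq0$ in $\bar B_{2\tau}\setminus\{0\}$.

\medskip

\noindent{\bf Step two: division.}
By Hurwitz's theorem $g_1^k=f^kq_1^k$, where $q_1^k$ is monic of degree $N$ and its roots tend to $0$. By the maximum principle, $f^k$ converges uniformly on $\bar B_{2\tau}$ to the nonvanishing function $g_1/z^N$. This proves assertion (1).

For $a\ge2$ let $\iota_a=0$ if $\theta_a\ge\theta_1$, and $\iota_a=1$ otherwise. Then
$$\kappa_a:=\theta_a+\iota_a-\theta_1\in[0,1).$$
Divide $g_a^k/f^k$ by the polynomial $z^{\iota_a}q_1^k$:
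$$\frac{g_a^k}{f^k}=z^{\iota_a}q_1^kR_a^k+q_a^k,\qquad
R_a^k(z)=\frac1{2\pi\ii}\int_{\partial B_{2\tau}}\frac{g_a^k(\zeta)\,d\zeta}{\zeta^{\iota_a}g_1^k(\zeta)(\zeta-z)} .$$
The remainder $q_a^k$ is a polynomial of degree at most $N+\iota_a-1$. Thus
$$\theta_a+\deg q_a^k\le m+\kappa_a-1<m .$$
By (\ref{orders}), $\ord_0g_a\ge N+\iota_a$. So $g_a/(z^{\iota_a}g_1)$ is holomorphic in $B_{2\tau}$, and $R_a^k$ converges to it locally uniformly. It follows that $q_a^k\to0$. This proves assertion (2).

Define $T_1^k=0$ and $T_a^k=z^{\kappa_a}R_a^k$ for $a\ge2$. Then
\begin{equation}\label{factor}
\Phi^k=f^k\big(Q^k+Q_1^kT^k\big),\qquad f^kQ^k=\Phi^k-\Phi_1^kT^k .
\end{equation}
For $a\ge 2$, $T_a^k$ converges uniformly on $\bar B_\tau$ to $\Phi_a/\Phi_1$, which tends to $0$ at the origin by (\ref{orders}). Therefore
\begin{equation}\label{T-small}
\lim_{r\to0}\limsup_{k\to\infty}\,\sup_{B_r}|T^k|=0 .
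\end{equation}

\noindent{\bf Step three: the remainder.}
By (\ref{Ek}) and (\ref{factor}), $|Q^k|\asymp|\Phi^k|>0$ on $\bar B_\tau$, and
$$v_i^k-\phi_i^k+\log|Q^k|^2=E^k-\log\frac{|Q^k+Q_1^kT^k|^2}{|Q^k|^2}-\log|f^k|^2 .$$
The left side is continuous on $\bar B_\tau$, and the last term on the right converges uniformly there.

By the H\"older bound we may assume that $K^k$ converges uniformly on each half disk. On an annulus $r\le|z|\le\tau$ the limits of $\Phi^k$ and $Q^k$ do not vanish, so the first two terms on the right converge uniformly on the annulus. By (\ref{Ek}) and (\ref{T-small}), these two terms are uniformly small in $B_r$ when $r$ is small and $k$ is large. Hence the left side is a Cauchy sequence in $C(\bar B_\tau)$. This proves (\ref{profile}).

The second identity in (\ref{factor}) gives
$$|(Q^k)^{\#}-(\Phi^k)^{\#}|\le C|T^k|(\Phi^k)^{\#}+C|(T^k)'| .$$
We have $|(T_a^k)'|\le C|z|^{\kappa_a-1}$ if $\kappa_a>0$, and $|(T_a^k)'|\le C$ if $\kappa_a=0$. So $\int_{B_r}|(T^k)'|^2\to0$ as $r\to0$, uniformly in $k$. Assertion (3) now follows from (\ref{density}), (\ref{T-small}) and the bound on the mass. Theorem \ref{main} is proved. $\Box$

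\section{Colliding sources and mean field equations}

\noindent{\bf Proof of Theorem \ref{bubbles}:}
All the exponents $\theta_a$ vanish. So $m_i$ is an integer, and $Q^k$ is a vector polynomial of degree $m_i$ with leading coefficient $(1,0,\dots,0)$. If $m_i=0$, then (\ref{sum}) is immediate from (\ref{profile}).

If $m_i\ge1$, apply Lemma \ref{poly} of the appendix to $Q^k$. Together with (\ref{profile}) it gives (\ref{sum}). Since $Q^k\to(z^{m_i},0,\dots,0)$, the roots $z_{il}^k$ provided by that lemma tend to $0$. So do the $\epsilon_{il}^k$, which are at most the distance from $z_{il}^k$ to a root of $q_1^k$. They are positive because $v_i^k$ is finite.

We turn to (\ref{width}) and omit $k$. The bound on the oscillation and (\ref{sum}) give
\begin{equation}\label{rho-asymp}
\rho_i(z)\asymp e^{c_i}\prod_t|z-p_{it}|^2\prod_{j,s}\big(\epsilon_{js}^2+|z-z_{js}|^2\big)^{-a_{ij}}\quad\mbox{in }B_\tau .
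\end{equation}
Fix $i$ and $l$, and let $\Pi$ be the exponential of the left side of (\ref{width}). We must exclude subsequences along which $\Pi\to\infty$ or $\Pi\to0$.

Use the variable $y=(z-z_{il})/\epsilon_{il}$. We may assume that the images of all the points $p_{it}$ and $z_{js}$, and all the ratios $\epsilon_{js}/\epsilon_{il}$, either converge or tend to infinity. Let $S$ be the set of finite limits of these points. By (\ref{rho-asymp}),
$$\epsilon_{il}^2\,\rho_i(z_{il}+\epsilon_{il}y)\asymp\Pi$$
on each compact subset of $\C\setminus S$. The bound on the mass therefore excludes $\Pi\to\infty$.

Suppose that $\Pi\to0$. Let $J$ be the set of indices $s$ for which both limits
$$y_s=\lim\frac{z_{is}-z_{il}}{\epsilon_{il}},\qquad t_s=\lim\frac{\epsilon_{is}}{\epsilon_{il}}$$
are finite. Then $l\in J$ and $t_l=1$. On compact sets of the $y$ plane, each term of (\ref{sum}) with index outside $J$ equals a constant plus $o(1)$. After subtracting constants and passing to a subsequence, $v_i(z_{il}+\epsilon_{il}y)$ therefore converges on $\C\setminus S$ to a harmonic function $W$ with
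$$\Big|W+\sum_{s\in J}\log\big(t_s^2+|y-y_s|^2\big)\Big|\le C .$$
The function $W+\sum_{s\in J,\,t_s=0}\log|y-y_s|^2$ is bounded near $S$, so it extends to a harmonic function on $\C$. It tends to $-\infty$ at infinity because $t_l=1$. This contradicts the maximum principle. $\Box$

\begin{rem}\label{sharp}
The H\"older bound cannot be replaced by uniform convergence of the coefficients. Let $\chi$ be a nonzero, radial and radially nonincreasing smooth function with compact support. Let $v$ be the radial solution of $\Delta v+(1+\chi/k)e^{2v}=0$ in $\mathbb R^2$ with $v(0)=0$. By the Pohozaev identity its total mass is $4\pi s_k$ with $s_k<1$, and $s_k\to1$. If $\epsilon_k\to0$, the functions $v(z/\epsilon_k)-\log\epsilon_k$ have $m_1=1$. They decay like $-2s_k\log|z|$ for $\epsilon_k\le|z|\le1$, so (\ref{sum}) fails if $\epsilon_k\to0$ fast enough.
\end{rem}

\noindent{\bf Proof of Theorem \ref{global}:}
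Write
$$u_i+4\pi\sum_tG_\Sigma(\cdot,p_{it})=\sum_ja_{ij}v_j,\qquad\hat\rho_j=\lambda_j\frac{h_je^{u_j}}{\int_\Sigma h_je^{u_j}} .$$
Then $v_j=\int_\Sigma G_\Sigma(\cdot,y)\hat\rho_j(y)\,dy$, so $\|v_j\|_{L^1}\le C$. It is enough to show that every sequence of solutions has a subsequence along which
\begin{equation}\label{global-v}
v_j^k+\sum_{l=1}^{m_j}\log\big((\epsilon_{jl}^k)^2+d_g(\cdot,x_{jl}^k)^2\big)
\end{equation}
is uniformly bounded, for suitable parameters. We may assume that each $\hat\rho_j^k$ converges weakly to a measure $\hat\mu_j$, of total mass at most $L$.

Around any point take an isothermal coordinate $z\in B_3$ with $g=e^\varphi|dz|^2$, and a smooth function $\psi$ with $\Delta\psi=e^\varphi$. In $B_1$ the functions $v_j^k-\lambda_j^k\psi$ are the potentials of a system of the form (\ref{toda}), with $\gamma_j=0$ and $\rho_j^k=e^\varphi\hat\rho_j^k$. Here $P_j^k$ is the product of the factors $z-p_{jt}^k$ over the sources in $B_2$. The logarithm of the coefficient is the sum of $\log h_j$, a constant and a function bounded in $C^1$, so (\ref{assume}) holds. The harmonic functions $\phi_j^k$ are bounded in $L^1(B_1)$, hence bounded in $B_{1/2}$.

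By Theorem \ref{bubbles}, each atom of $\hat\mu_j$ has mass in $4\pi\mathbb N$. So there are finitely many atoms. Choose a subsequence along which (\ref{sum}) holds at all of them, and use all the resulting bubbles in (\ref{global-v}). Then $m_j\le L/4\pi$. Each bubble is bounded away from its own atom, so (\ref{global-v}) is bounded in a fixed neighborhood of the atoms.

If (\ref{global-v}) were unbounded along points $x_k\to x$, then $x$ would not be an atom of $\hat\mu_j$. But then (\ref{sum}) at $x$ contains no bubbles, and it shows that a further subsequence is bounded near $x$. This is a contradiction. $\Box$

\section{The sup\,+\,inf inequality}

In this section we prove Theorem \ref{supinf}. Put $b=1+\gamma$. We use three known facts about the equation in that theorem.

\begin{enumerate}
\item[(a)] On a disk at positive distance from the origin, the value of $u$ at the center plus the infimum of $u$ is bounded above by a constant depending only on $\gamma$, $C_0$, the radius and that distance \cite{bls}.
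\item[(b)] A sequence of solutions with bounded mass has a subsequence with one of three properties \cite{bm,bt-cmp}. It is locally bounded; or it tends to $-\infty$ locally uniformly; or it tends to $-\infty$ locally uniformly outside a finite nonempty set, and the densities converge to a sum of point masses on that set, each at least $8\pi$.
\item[(c)] A solution in $\mathbb R^2$ with constant $h$ and finite mass has mass $8\pi b$ \cite{pt}.
\end{enumerate}

Suppose that $u_k(x_k)+\inf_{B_1}u_k\to\infty$ with $|x_k|\le1/2$. Then $u_k(x_k)\to\infty$, and $x_k\to0$ by (a). Set
$$\delta_k=\max\big(|x_k|,e^{-u_k(x_k)/(2b)}\big),\qquad L_k=\delta_k^{-1},\qquad y_k=x_k/\delta_k,$$
and
$$\tilde u_k(y)=u_k(\delta_ky)+2b\log\delta_k,\quad\varrho_k=|y|^{2\gamma}h_k(\delta_ky)e^{\tilde u_k},\quad I_k(r)=\inf_{B_r}\tilde u_k .$$
Then $|y_k|\le1$ and $\tilde u_k(y_k)\ge0$, with equality in at least one of the two. So $\tilde u_k(y_k)+I_k(2)\le C$: this follows from (a) if $|y_k|=1$, and it is obvious otherwise. Our assumption therefore implies
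\begin{equation}\label{contra}
I_k(L_k)-I_k(2)+4b\log L_k\to\infty .
\end{equation}

\noindent{\bf Step one: the limit has mass $8\pi b$.}
By the three circles theorem, $I_k$ is a concave function of $\log r$. So by (\ref{contra}), for large $k$ the function $w_k=\tilde u_k-I_k(2)$ satisfies
\begin{equation}\label{lower}
w_k\ge-4b\log^+|y|\quad\mbox{in }B_{L_k},\qquad\inf_{B_2}w_k=0 .
\end{equation}
A subsequence of these superharmonic functions converges in $L^1_{loc}(\mathbb R^2)$ to a superharmonic function $w$. Let $\mathfrak m$ be the total mass of $-\Delta w=\lim\varrho_k$.

If $r\le L_k/3$, the Green's function of $B_{L_k}$ is at least $\frac1{2\pi}\log\frac{L_k}{3r}$ on $B_r\times B_r$. Hence
\begin{equation}\label{green}
I_k(r)\ge I_k(L_k)+\frac1{2\pi}\log\frac{L_k}{3r}\int_{B_r}\varrho_k .
\end{equation}
Together with (\ref{contra}), this gives $\limsup_k\int_{B_r}\varrho_k\le8\pi b$ for every fixed $r$.

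We apply (b) on an increasing sequence of disks. The second alternative is excluded by $\tilde u_k(y_k)\ge0$. In the first, $\mathfrak m=8\pi b$ by (c). In the third, $-\Delta w$ is a finite nonzero sum of point masses. By (\ref{lower}) and Liouville's theorem, $w$ is their logarithmic potential plus a constant. Outside these points $w_k\to w$ in $C^1_{loc}$. In the Pohozaev identity
$$\int_{B_R}\big(2b+\delta_ky\cdot(\nabla\log h_k)(\delta_ky)\big)\varrho_k=R\int_{\partial B_R}\Big(\varrho_k+|\partial_\nu w_k|^2-\frac12|\nabla w_k|^2\Big)$$
let $k\to\infty$ and then $R\to\infty$. We get $2b\,\mathfrak m=\mathfrak m^2/4\pi$, so again $\mathfrak m=8\pi b$.

\medskip

\noindent{\bf Step two: decay at the exact rate.}
Let $r_k$ be the largest number in $(0,L_k/3]$ with $\int_{B_{r_k}}\varrho_k\le8\pi b+1$. By step one $r_k\to\infty$. Apply Theorem \ref{formula} to $\tilde u_k(r_kz)+2b\log r_k$ and scale back. We obtain holomorphic functions $g_1^k,g_2^k$ in $B_{r_k/2}$ such that
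\begin{equation}\label{wk}
\Big|w_k+2\log\big(|y|^{2\theta_1}|g_1^k|^2+|y|^{2\theta_2}|g_2^k|^2\big)\Big|\le C\quad\mbox{in }B_{r_k/2}.
\end{equation}
By (\ref{lower}), $|y|^{\theta_a}|g_a^k|\le C(1+|y|)^b$. Along a subsequence the $g_a^k$ therefore converge locally uniformly to polynomials $g_a$, and (\ref{wk}) holds almost everywhere for the limits.

By step one, the average of $w$ over $\partial B_R$ is $-(4b+o(1))\log R$ as $R\to\infty$. Hence $\theta_a+\deg g_a=b$ for some $a$. The Taylor coefficient of $g_a^k$ of order $\deg g_a$ stays away from zero, so Cauchy's inequality gives
$$\max_{|y|=r_k/3}|y|^{\theta_a}|g_a^k|\ge c\,r_k^b$$
with $c>0$ independent of $k$. By (\ref{wk}),
$$I_k(r_k)-I_k(2)\le-4b\log r_k+C .$$
Either $r_k=L_k/3$ or $\int_{B_{r_k}}\varrho_k=8\pi b+1$. In both cases (\ref{green}) gives
$$I_k(L_k)-I_k(r_k)\le-4b\log\frac{L_k}{3r_k}.$$
The sum of the last two inequalities contradicts (\ref{contra}). Theorem \ref{supinf} is proved. $\Box$

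\section{Appendix}

The following lemma converts a polynomial profile into a sum of bubbles. Its constants depend only on $m$ and $d$.

\begin{lem}\label{poly}
Let $Q$ be a $\C^d$-valued polynomial of degree $m\ge1$ whose leading coefficient is a unit vector. Let $Z$ be the set of roots of its nonzero components. There is a linear functional $\ell$ of norm one such that $\ell Q$ has degree $m$, its leading coefficient has modulus at least $c>0$, and its roots $z_1,\dots,z_m$ satisfy
$$|Q(z)|^2\asymp\prod_{l=1}^m\big(\epsilon_l^2+|z-z_l|^2\big)\quad\mbox{for all }z\in\C,\qquad\epsilon_l=\dist(z_l,Z).$$
\end{lem}

\noindent{\bf Proof of Lemma \ref{poly}:}
The set $Z$ is nonempty and has at most $md$ points. For a nonzero vector $x$, the measure of the set of unit functionals with $|\ell x|<c|x|$ does not depend on $x$, and it tends to $0$ with $c$. So for a small $c=c(m,d)$ we can choose $\ell$ such that
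\begin{equation}\label{generic}
|\ell Q^{(j)}(\zeta)|\ge c\,|Q^{(j)}(\zeta)|\quad\mbox{for all }\zeta\in Z\mbox{ and }0\le j\le m .
\end{equation}
The case $j=m$ gives the assertion about the leading coefficient.

Fix $z$. Let $t=\dist(z,Z)$, let $\zeta\in Z$ be a nearest point, and let $D$ be the closed disk with center $\zeta$ and radius $t$. Then $z\in D$. For $x\in D$ and $\zeta'\in Z$,
$$|x-\zeta'|\le2t+|z-\zeta'|\le3|z-\zeta'| .$$
Factoring each component of $Q$, we get $\max_D|Q|\le3^m|Q(z)|$. By the equivalence of norms on polynomials of degree at most $m$, and by (\ref{generic}),
$$|Q(z)|\asymp\max_D|Q|\asymp\sum_{j=0}^m|Q^{(j)}(\zeta)|t^j\asymp\sum_{j=0}^m|\ell Q^{(j)}(\zeta)|t^j\asymp\max_D|\ell Q| .$$
Next,
$$\max_D|\ell Q|\asymp\prod_{l=1}^m\big(t+|\zeta-z_l|\big).$$
Here the upper bound is the triangle inequality. The lower bound is Jensen's formula, by which the average of $\log|x-z_l|$ over $\partial D$ equals $\log\max(t,|\zeta-z_l|)$.

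Finally $|z-\zeta|=t$ and $|t-\epsilon_l|\le|z-z_l|$. Hence
$$t+|\zeta-z_l|\asymp t+|z-z_l|\asymp\epsilon_l+|z-z_l|,$$
and the lemma follows. $\Box$

\end{document}
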